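\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\def\t{{\cal T}}
\def\g{{\cal G}}
\def\f{{\cal F}}
\def\vep{\varepsilon}
\def\dl{\delta}
\def\ind{{\bf 1}}
\def\cq{\hfill$\square$\medskip}
\def\proof{\noindent{\sc Proof}: }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{\bf Memoryless real trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study neutral random real trees that forget their past at every level, in the following sense. Given their number, the subtrees rising more than $h$ above a level are independent of the genealogy below it, and their joint law does not depend on the level. No independence between the subtrees is assumed. When the population is infinite and no two families die out simultaneously, we prove that there are exactly two kinds of such trees: L\'evy trees and forests, up to a bias on their height, and genealogical trees of $\Xi$-Fleming-Viot processes. Thus a single property characterizes the two classical theories of continuous genealogies together.
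\end{abstract}

\section{Introduction}

Most models of neutral genealogies descend from one of two discrete constructions. In a Galton-Watson tree, individuals reproduce independently and the size of the population fluctuates. In a Cannings model, the size is fixed and the offspring numbers are only exchangeable. The continuous limits are, respectively, the L\'evy trees \cite{DuLG} and the genealogies of $\Xi$-Fleming-Viot processes.

Each class has its own characterization. Weill \cite{W} proved that L\'evy trees are the only infinite measures on compact $\R$-trees under which the subtrees above any level are independent copies of the whole tree. Duquesne and Winkel \cite{DW2}, \cite{DW3} obtained versions for locally compact trees and for measured trees. Independence is also the main axiom in the characterizations of splitting trees \cite{LU} and of the Brownian map \cite{MS}. On the other side, the classification theorems of M\"ohle and Sagitov \cite{MoS}, Schweinsberg \cite{S} and Bertoin and Le Gall \cite{BLG} start from a population of constant size, or from a genealogy with independent increments. In all these results, the choice between the two mechanisms is part of the hypothesis. Our purpose is to show that one property, shared by the two classes, forces a tree to belong to one of them.

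Let $\T$ be the space of rooted, complete and locally compact $\R$-trees. We write $H=H(\t)\in[0,\infty]$ for the height of $\t\in\T$. The subtrees of $\t$ above level $t$ are the closures of the connected components of the set of points at distance more than $t$ from the root. As in \cite{W}, $Z(t,t+h)$ is the number of those with height greater than $h$. This number is finite.

Let $\Theta$ be a measure on $\T$, and set $\Theta^t=\Theta(\cdot\mid H>t)$. Throughout, we make the following assumption.
\begin{description}
\item (A) $\Theta(H=0)=0$, and $0<\Theta(H>t)<\infty$ for every $t>0$. Moreover, $\Theta^t$ a.s., there are infinitely many subtrees above level $t$, and their heights are distinct.
\end{description}
We can then list the subtrees above level $t$ as $\tau_1(t),\tau_2(t),\ldots$, with heights $H_1(t)>H_2(t)>\cdots$. For $0<s<t$, the {\it ancestral partition} $\Pi_{s,t}$ is the partition of $\N=\{1,2,\ldots\}$ in which $i$ and $j$ belong to the same block when $\tau_i(t)$ and $\tau_j(t)$ lie in the same subtree above level $s$. The genealogy below level $t$ is described by the $\sigma$-field $\g_t$ on $\{H>t\}$ generated by the partitions $\Pi_{r,s}$, $0<r<s\leq t$. We say that $\Theta$ is {\it neutral} if it satisfies (N), and {\it memoryless} if it satisfies (M).
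\begin{description}
\item (N) For $0<s<t$, under $\Theta^t$ and conditionally on $(\tau_i(t))_{i\geq1}$, the partition $\Pi_{s,t}$ is exchangeable.
\item (M) For $t,h>0$ and $p\geq1$, conditionally on $\{Z(t,t+h)=p\}$, the family $(\tau_1(t),\ldots,\tau_p(t))$ is independent of $\g_t$, and its law $Q_{p,h}$ does not depend on $t$.
\end{description}
Property (N) says that ancestry gives no advantage. It leaves much freedom: in the lookdown models of Donnelly and Kurtz \cite{DK}, for instance, the population size is an essentially arbitrary process. Property (M) says that $Z(t,t+h)$ is a sufficient statistic for predicting the subtrees that it counts. The laws $Q_{p,h}$ are completely unspecified.

We now describe the examples, with details in section \ref{prelim}. Let $\psi$ be a critical or subcritical branching mechanism with $\int^\infty du/\psi(u)<\infty$, and set $\alpha=\psi'(0+)$. Let $\Theta_\psi$ be the $\sigma$-finite ``law'' of the $\psi$-L\'evy tree, and let $\Theta_\psi^\infty$ be the law of this tree conditioned to survive forever. A {\it leading measure} for $\psi$ is a measure
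\begin{equation}\label{lead}
\Gamma=c\,e^{\theta H}\,\Theta_\psi+c'\,\Theta_\psi^\infty
\end{equation}
such that $c,c'\geq0$, $\theta\in\R$, $0<\Gamma(H>1)<\infty$, and $\theta=\alpha$ if $c'>0$. For $z\geq0$, take a tree with ``law'' $\Gamma$ and an independent Poisson collection of trees with intensity $z\Theta_\psi$. Restrict to the event that the first tree is the tallest, and glue all the trees at their roots. We denote the resulting measure by $\Gamma_z$. Thus $\Gamma_0=\Gamma$. If $z>0$ and $c'=0$, then $\Gamma_z$ is a multiple of the law of the L\'evy forest with initial mass $z$, weighted by $e^{\theta H}$.

\begin{theorem}\label{main}
Let $\Theta$ satisfy {\rm (A)}. Then $\Theta$ is neutral and memoryless if and only if one of the following holds.
\begin{description}
\item {\rm (i)} There are a branching mechanism $\psi$, a leading measure $\Gamma$ for $\psi$ and a measure $m$ on $[0,\infty)$ such that $\Theta=\int m(dz)\,\Gamma_z$.
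\item {\rm (ii)} $\Theta$ is a constant multiple of the law of the $\Xi$-Fleming-Viot tree, for some $\Xi$-coalescent that comes down from infinity.
\end{description}
\end{theorem}

For compact trees, we obtain a form of Weill's theorem in which independence is a conclusion, up to a one-parameter bias.

\begin{corollary}\label{cor}
Let $\Theta$ satisfy {\rm (A)} and be carried by compact trees whose root has degree one. Then $\Theta$ is neutral and memoryless if and only if $\Theta=c\,e^{\theta H}\Theta_\psi$ for some $c>0$, $\theta\in\R$ and $\psi$.
\end{corollary}

Indeed, compactness excludes (ii) and forces $c'=0$, and the root has infinite degree under $\Gamma_z$ when $z>0$. Discrete trees weighted by $e^{\theta H}$ were studied in \cite{DU}.

The theorem does not cover finite populations, which allow further examples such as continuous-time Galton-Watson trees and the Moran model. Nor does it cover simultaneous extinctions, which occur for instance when a tree is cut at an independent exponential level.

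The proof turns on one question: once we know that exactly $p$ subtrees are tall, does the height of the next one tell us anything more about them? If it does, a linear relation shows that the past has no influence at all on the future, and we are in case (ii). This is proved in section \ref{secFV}. If it does not, we show in section \ref{secLevy} that, given the largest height, the other heights are independent, and we recover $\psi$ from their common density. Section \ref{secpos} contains a lemma needed in both cases.

The discretization of real trees that we use is taken from \cite{W}. Ranking families by their extinction times to obtain a flow of partitions is an idea of Labb\'e \cite{L}. Characterizing models through sufficient statistics is in the spirit of Diaconis and Freedman \cite{DF}, and Lemma \ref{prop} is related to Moran's characterization of the Poisson law by independent splitting \cite{Mo}.

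\section{Preliminaries}\label{prelim}

In this section we fix notation and prove the ``if'' part of Theorem \ref{main}. We write $[q]=\{1,\ldots,q\}$, and $\Theta(F;B)$ for the integral of $F$ over the event $B$.

\subsection{Deterministic trees}\label{det}

We equip $\T$ with the local Gromov-Hausdorff topology, which makes it a Polish space \cite{DW1}. We write $\t_{\leq t}$ for the closed ball of radius $t$ around the root.

Let $\tau$ be a subtree above some level, with height greater than $h$. Its root has degree one. By compactness, the ancestral lines of the points of $\tau$ at height $h$ share an initial segment of positive length. Hence, for all small $\dl>0$, exactly one subtree of $\tau$ above level $\dl$ goes beyond level $h$, and this subtree has height greater than $h$.

The partition $\Pi_{s,t}$ has $Z(s,t)$ blocks. When the blocks are ordered by their least elements, the $i$-th one consists of the descendants of $\tau_i(s)$. Therefore, for $r<s<t$,
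\begin{equation}\label{coag}
\Pi_{r,t}={\rm Coag}(\Pi_{s,t},\Pi_{r,s}),
\end{equation}
where ${\rm Coag}(\pi,\pi')$ is obtained by merging the blocks of $\pi$ whose indices lie in the same block of $\pi'$.

For $\vep>0$, let $\xi^\vep(\t)$ be the discrete tree whose root is $\t$ and whose $k$-th generation consists of the subtrees above level $k\vep$ with height greater than $\vep$, ancestry being given by inclusion. By Lemma 2.2 of \cite{W}, a compact tree of height greater than $\vep$ is within Gromov-Hausdorff distance $4\vep$ of $\xi^\vep(\t)$, drawn with edges of length $\vep$. Applying this to balls, we see that the law of a random element of $\T$ is determined by the laws of its discretizations along any sequence $\vep\to0$. The same holds for a finite family of trees.

\subsection{L\'evy trees}\label{levy}

A branching mechanism is, for us, a function
\begin{equation}\label{psi}
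\psi(u)=\alpha u+\beta u^2+\int_{(0,\infty)}(e^{-ur}-1+ur)\,\pi(dr),
\end{equation}
where $\alpha,\beta\geq0$, $\int(r\wedge r^2)\pi(dr)<\infty$ and $\int^\infty du/\psi(u)<\infty$. We use the following facts from \cite{DuLG}, see in particular Theorem 4.2 there.

The function $v(h)=\Theta_\psi(H>h)$ solves $v'=-\psi(v)$, with $v(0+)=\infty$. For each $t>0$ there is a local time measure $\ell^t$ on level $t$, which is a function of $\t_{\leq t}$. Its total mass $L_t$ is a.e.\ positive exactly on $\{H>t\}$, and $\Theta_\psi(L_t)=e^{-\alpha t}$. Given $\t_{\leq t}$, the subtrees above level $t$ and their roots form a Poisson measure with intensity $\Theta_\psi\otimes\ell^t$, and $L_{t+s}$ is the sum of $L_s$ over these subtrees. The L\'evy forest of mass $z$, made of a Poisson collection of trees with intensity $z\Theta_\psi$, has the same branching property. The probability measure $\Theta_\psi^\infty$ is defined by
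$$\Theta_\psi^\infty\big(F(\t_{\leq t})\big)=e^{\alpha t}\,\Theta_\psi\big(L_t\,F(\t_{\leq t})\big),\qquad t>0.$$

Let $\Gamma$ be a leading measure, and set
\begin{equation}\label{nu}
\nu_p(d\tau_1,\ldots,d\tau_p)=\ind_{\{H(\tau_1)>\cdots>H(\tau_p)\}}\,\Gamma(d\tau_1)\,\Theta_\psi(d\tau_2)\cdots\Theta_\psi(d\tau_p).
\end{equation}
By construction, the ranked subtrees above level $0$ satisfy
\begin{equation}\label{Gz}
\Gamma_z\big(F(\tau_1,\ldots,\tau_p);Z(0,h)=p\big)=z^{p-1}e^{-zv(h)}\,\nu_p(F;H(\tau_p)>h).
\end{equation}
Apply the Mecke formula at level $t$. For the first term of (\ref{lead}), write $e^{\theta H}=e^{\theta t}e^{\theta H_1(t)}$ and single out the tallest subtree. For the second term, expand $L_{t+s}$ as a sum over the subtrees. The two terms produce the factors $e^{\theta t}L_t$ and $e^{\alpha t}L_t$, which agree when $c'>0$.

It follows that, under $\Gamma_z(\cdot\mid H>t)$ and given $\t_{\leq t}$, the subtrees above level $t$ are distributed as the subtrees above level $0$ under the normalized measure $\Gamma_{L_t}$. They are attached at independent points with law $\ell^t/L_t$. Since $\t_{\leq t}$ and the ranked points of attachment determine $\g_t$, we get (N). By (\ref{Gz}) we also get (M), with
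\begin{equation}\label{Qlevy}
Q_{p,h}=\nu_p(\cdot\mid H(\tau_p)>h).
\end{equation}
These laws do not depend on $z$, so the measures in (i) are neutral and memoryless.

\subsection{Exchangeable coalescents}\label{coal}

By Kingman's paintbox theorem \cite{B}, an exchangeable partition of $\N$ with finitely many blocks is obtained by sending the integers independently to blocks with random positive frequencies. In particular, all its blocks are infinite. Moreover, if it has at least $j$ blocks with positive probability, its restriction to $[q]$ charges every partition with at most $j$ blocks.

Consider exchangeable partitions $\Pi_{s,t}$ that satisfy (\ref{coag}) and are independent over disjoint intervals. Assume that the law of $\Pi_{s,t}$ depends only on $t-s$, and that $\Pi_{s,t}$ tends to the partition into singletons as $t-s\to0$. Then $\Pi_{s,t}$ is distributed as a $\Xi$-coalescent at time $t-s$, for some $\Xi$ (see \cite{S} and Chapter 4 of \cite{B}). The coalescent comes down from infinity when these partitions have finitely many blocks.

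Such a flow is the lookdown representation of the $\Xi$-Fleming-Viot process \cite{DK}, \cite{BBMST}, \cite{L}. The individuals alive at time $t$ are labelled by $\N$, and the $i$-th block of $\Pi_{s,t}$ lists the descendants of individual $i$ at time $s$. The {\it $\Xi$-Fleming-Viot tree} is the completion of the union of the ancestral lines, the individuals at time $0$ being identified with the root. It is locally compact when the coalescent comes down from infinity.

Individual $i$ at time $s$ has descendants at time $t$ if and only if $\Pi_{s,t}$ has at least $i$ blocks. So, under (A), labels coincide with ranks. Then (N) and (M) hold, because the subtrees above level $t$ are functions of the flow after time $t$. Assumption (A) holds for Kingman's coalescent, and \cite{L} gives other sufficient conditions.

\section{First consequences of the axioms}\label{secpos}

From now on, $\Theta$ satisfies (A), (N) and (M). We write $\tau_i$ and $H_i$ when the level is clear, and we use the same notation under $Q_{p,h}$.

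\begin{lemma}\label{pos}
Let $t,h,\dl>0$ and $k\geq1$.
\begin{description}
\item {\rm (i)} $\Theta(Z(t,t+h)=k,\ H_k(t)>a)>0$ for every $a>0$.
\item {\rm (ii)} Given $\{Z(t+\dl,t+\dl+h)=k\}$, the restriction of $\Pi_{t,t+\dl}$ to $[k]$ charges every partition of $[k]$.
\item {\rm (iii)} The law of $H_k(t)$ under $\Theta^t$ is absolutely continuous on $(0,\infty)$. If $k\geq2$, it is equivalent to Lebesgue measure.
\end{description}
\end{lemma}

\proof Let $D_\dl$ be the event that $Z(t+\dl,t+\dl+h)=k$ and that $1,\ldots,k$ lie in distinct blocks of $\Pi_{t,t+\dl}$. We claim that, for $A\in\g_t$,
\begin{equation}\label{renew}
\Theta(A\cap\{Z(t,t+h)=k\})>0\quad\Longrightarrow\quad\Theta(A\cap D_\dl)>0\ \hbox{ for every }\dl>0.
\end{equation}
By section \ref{det}, there is $\dl_0=\dl_0(k,h)>0$ such that, for $\dl\leq\dl_0$ and with positive $Q_{k,h}$-probability, each of the $k$ trees has exactly one subtree above level $\dl$ with height greater than $h$. With (M), this gives (\ref{renew}) for $\dl\leq\dl_0$. The event $A\cap D_\dl$ has the form $A'\cap\{Z(t+\dl,t+\dl+h)=k\}$ with $A'\in\g_{t+\dl}$, so we can iterate. This proves the claim. Note that, on $D_\dl$,
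$$Z(t,t+\dl+h)=k\quad\hbox{and}\quad H_k(t)=H_k(t+\dl)+\dl.$$

Choose $q\geq1$ such that $\Theta(Z(t+h/2,t+h)=q)>0$. Given this event, $1,\ldots,q$ lie in the same block of $\Pi_{t,t+h/2}$ with positive probability, by (N). Hence $\Theta(Z(t,t+h)=1)>0$. On this last event, $0<H_{k+1}<H_k\leq h$ for every $k\geq2$. So $\Theta(Z(t,t+h')=k)>0$ for some rational $h'<h$, and (\ref{renew}) gives $\Theta(Z(t,t+h)=k)>0$. Consequently $\Theta(D_\dl)>0$ for all values of the parameters, and (ii) follows from the paintbox theorem.

For (i), the event $A=\{Z(t,t+h)=k\}$ says that $\Pi_{t,t+h}$ has $k$ blocks. Choose $h'$ such that $A\cap\{Z(t+h,t+h+h')=k\}$ has positive measure. By (N), the measure remains positive if we also require $1,\ldots,k$ to lie in distinct blocks of $\Pi_{t,t+h}$. Now apply (\ref{renew}) at level $t+h$, with $\dl=a$.

For (iii), let $\lambda$ be the law of $H_k(t)$ restricted to $(0,\infty)$. Given $D_\dl$, the variable $H_k(t+\dl)$ has its law under $Q_{k,h}$. So $\lambda(B+\dl)=0$ implies $Q_{k,h}(H_k\in B)=0$ for every $h$. Since $Z(t,t+h)=k$ for some rational $h$, this implies $\lambda(B)=0$.

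If $B$ is Lebesgue-null, then $\lambda(B+\dl)=0$ for a.e.\ $\dl$ by Fubini's theorem, so $\lambda(B)=0$. Conversely, if $\lambda(B)=0$, then $\lambda(B-\dl)=0$ for all $\dl>0$. Integrating in $\dl$, we see that $B\cap(x,\infty)$ is Lebesgue-null for $\lambda$-a.e.\ $x$. For $k\geq2$ we have seen that $\lambda((0,h])>0$ for every $h$, so $B$ is Lebesgue-null.\cq

We write $P=\Theta^1$, with the convention that under $P$ subtrees are taken above level $1$, and that $Z(h)$ stands for $Z(1,1+h)$. The two cases of Theorem \ref{main} will be distinguished by the following condition, which makes sense by Lemma \ref{pos} (i).
\begin{description}
\item (C) $Q_{k,h}(\cdot\mid H_k>h')=Q_{k,h'}$ for all $k\geq1$ and $0<h<h'$.
\end{description}

\section{Proof of Theorem \ref{main} when (C) fails}\label{secFV}

\subsection{The past has no influence}

A {\it state} is a pair $e=(t,A)$ with $t>0$ and $A\in\g_t$. We set
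$$g_e(k,h)=\frac{\Theta(A\cap\{Z(t,t+h)=k\})}{P(Z(h)=k)}.$$
By Lemma \ref{pos}, $g_e(k,\cdot)$ is locally absolutely continuous. For every bounded function $F$ of $(\tau_1,\ldots,\tau_k)$, Property (M) gives
\begin{equation}\label{ratio}
\Theta(F;A\cap\{H_{k+1}\leq h<H_k\})=g_e(k,h)\,P(F;H_{k+1}\leq h<H_k),
\end{equation}
where the subtrees on the left are taken above level $t$.

\begin{lemma}\label{linear}
Assume that $F$ vanishes outside $\{H_k>h_1\}$, and set $G_F(h)=P(F;H_{k+1}\leq h)$. Then, for a.e.\ $h<h_1$,
\begin{equation}\label{lin}
\partial_hg_e(k,h)\,G_F(h)=\big(g_e(k+1,h)-g_e(k,h)\big)\,G_F'(h).
\end{equation}
\end{lemma}

\proof Let $h=u_0<\cdots<u_n=h'\leq h_1$. Apply (\ref{ratio}), with $k+1$ in place of $k$, on each of the events $\{H_{k+2}\leq u_i<H_{k+1}\leq u_{i+1}\}$. Sum over $i$ and let the mesh tend to $0$. Since $H_{k+2}<H_{k+1}$ and $g_e(k+1,\cdot)$ is continuous, we get
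\begin{equation}\label{next}
\Theta(F;A\cap\{h<H_{k+1}\leq h'\})=\int_h^{h'}g_e(k+1,u)\,G_F'(u)\,du.
\end{equation}
By (\ref{ratio}), the left-hand side is $g_e(k,h')G_F(h')-g_e(k,h)G_F(h)$. Differentiating gives (\ref{lin}).\cq

For the rest of this section, we fix $k\geq1$ and $h_0<h_1$ such that
$$Q_{k,h_0}(\cdot\mid H_k>h_1)\neq Q_{k,h_1}.$$

\begin{lemma}\label{large}
For every state $e=(t,A)$, there is a number $c_t(A)$ such that $g_e(j,h)=c_t(A)$ for all $j\geq k$ and $h\geq h_1$.
\end{lemma}

\proof Let $F_1=\ind_{\{H_k>h_1\}}$. For $F$ as in Lemma \ref{linear} and $h\leq h_1$,
$$G_F(h)/G_{F_1}(h)=Q_{k,h}(F\mid H_k>h_1).$$
We can choose $F$ so that this absolutely continuous function is not constant on $[h_0,h_1]$. Then $G_F'G_{F_1}-G_FG_{F_1}'\neq0$ on a set $B\subset(h_0,h_1)$ of positive measure. Equation (\ref{lin}), written for $F$ and for $F_1$, shows that
\begin{equation}\label{flat}
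\partial_hg_e(j,h)=0\quad\hbox{and}\quad g_e(j+1,h)=g_e(j,h)\qquad\hbox{for a.e. }h\in B
\end{equation}
when $j=k$.

Suppose that (\ref{flat}) holds for some $j$. Two absolutely continuous functions that agree on a set have the same derivative a.e.\ on that set, so $\partial_hg_e(j+1,h)=0$ a.e.\ on $B$. Apply (\ref{lin}) with the index $j+1$ to the functions $\ind_{\{H_{j+1}>a\}}$, $a$ rational. The density of $H_{j+2}$ is a.e.\ positive and $H_{j+2}<H_{j+1}$. So, for a.e.\ $h$, one of these functions has $a>h$ and $G'(h)>0$. Hence (\ref{flat}) holds for $j+1$.

There is therefore a point $h^*\in B$ at which $g_e(j,h^*)$ takes the same value for all $j\geq k$. For $h\geq h_1$, (M) gives
$$g_e(j,h)=P\big(g_e(Z(h^*),h^*)\mid Z(h)=j\big),$$
and $Z(h^*)\geq Z(h)$. The result follows.\cq

The next step uses the genealogy to remove the restrictions on $j$ and $h$. Note that $c_t$ is a finite measure on $\g_t$.

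\begin{proposition}\label{indep}
Under $\Theta^t$, the sequence $(\tau_i(t))_{i\geq1}$ is independent of $\g_t$, and its law does not depend on $t$.
\end{proposition}

\proof Fix $\dl>0$ and $h\geq h_1$. Let $\pi$ be a partition of $[q]$ with $j$ blocks, where $q\geq k$. Let $A_\pi\in\g_{t+\dl}$ be the event that $A$ occurs, $H>t+\dl$, and the restriction of $\Pi_{t,t+\dl}$ to $[q]$ is $\pi$.

On $A_\pi\cap\{Z(t+\dl,t+\dl+h)=q\}$ we have $Z(t,t+\dl+h)=j$. Apart from $A$, this event depends only on the $j$ corresponding subtrees above level $t$. We compute its measure in two ways, by Lemma \ref{large} at level $t+\dl$ and by (M) at level $t$. This gives
\begin{equation}\label{two}
c_{t+\dl}(A_\pi)=\kappa(\pi)\,g_e(j,\dl+h),
\end{equation}
where $\kappa(\pi)$ does not depend on $e$, and is positive by Lemma \ref{pos} (ii).

The event $A_\pi$ is the disjoint union of the events $A_{\pi'}$, where $\pi'$ runs over the extensions of $\pi$ to $[q+1]$. One extension has $j+1$ blocks and the others have $j$. Hence (\ref{two}) yields $g_e(j+1,\dl+h)=\lambda\,g_e(j,\dl+h)$, with $\lambda$ independent of $e$. For the state $(1,\{H>1\})$ the function $g_e$ is a positive constant, so $\lambda=1$. Every $j\geq1$ can be obtained in this way, and thus
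\begin{equation}\label{allj}
g_e(j,h)=c_t(A)\qquad\hbox{for all }j\geq1,\ h>h_1.
\end{equation}

Equation (\ref{two}) now reads $c_{t+\dl}(A_\pi)=\kappa(\pi)c_t(A)$. By the monotone class theorem, the same proportionality holds for every event concerning $\Pi_{t,t+\dl}$. In particular, since $Z(t,t+\dl)$ is the number of blocks of this partition,
$$c_{t+\dl}(A\cap\{Z(t,t+\dl)=j\})=\kappa_j\,c_t(A),$$
with $\kappa_j$ independent of $e$. Summing (\ref{allj}) over $j$ at level $t+\dl$, and then using (M), we find that for $h>h_1$ the left-hand side equals
$$\frac{\Theta(A\cap\{Z(t,t+\dl)=j\})\,Q_{j,\dl}(H_1>\dl+h)}{P(H_1>h)}.$$
The factor $Q_{j,\dl}(H_1>\dl+h)$ is positive by Lemma \ref{pos} (i). So $g_e(j,\dl)$ is $c_t(A)$ times a constant independent of $e$, and this constant is again $1$.

We have proved that $g_e(j,\dl)=c_t(A)$ for all $j\geq1$ and $\dl>0$. Summing over $j$ and letting $\dl\to0$ gives $c_t(A)=\Theta(A)$. The proposition now follows from (\ref{ratio}).\cq

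\subsection{Identification of the measure $\Theta$}

By Proposition \ref{indep}, $\Theta(H>t+h)=\Theta(H>t)P(H_1>h)$. Hence $P(H_1>h)=e^{-\gamma h}$ for some $\gamma\geq0$. Let $n\geq1$ and $s\in\{2,2+1/n,\ldots,3-1/n\}$. Since $Z(1,s)$ is $\g_s$-measurable,
$$\Theta\big(Z(1,s)\geq2,\ H\leq s+1/n\big)\geq(1-e^{-\gamma/n})\,\Theta(Z(1,3)\geq2).$$
These $n$ events are disjoint, and each implies $H_1(1)-H_2(1)\leq1/n$. Letting $n\to\infty$ and using (A), we get $\gamma=0$. So $H=\infty$ a.e., and $\Theta$ is finite. We normalize it to be a probability measure.

The partition $\Pi_{s,t}$ is a function of the subtrees above level $s$. By Proposition \ref{indep}, the ancestral partitions over disjoint intervals are independent, and their laws depend only on the lengths of the intervals. They are exchangeable, satisfy (\ref{coag}) and have finitely many blocks. By section \ref{det}, $\Pi_{t,t+\dl}$ tends to the partition into singletons as $\dl\to0$. They therefore form the flow of a $\Xi$-coalescent that comes down from infinity. Since they determine all the trees $\xi^\vep(\t)$, case (ii) of Theorem \ref{main} holds.

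\section{Proof of Theorem \ref{main} when (C) holds}\label{secLevy}

\subsection{The heights of the subtrees}

\begin{lemma}\label{chain}
There are a measure $\mu$ on $(0,\infty]$, charging every interval $(a,\infty]$, and a.e.\ positive, locally integrable functions $\rho_2,\rho_3,\ldots$ on $(0,\infty)$, such that the following holds under every $Q_{q,h}$.
\begin{description}
\item {\rm (a)} The law of $(H_1,\ldots,H_q)$ is proportional to
$$\ind_{\{h_1>\cdots>h_q>h\}}\,\mu(dh_1)\prod_{j=2}^q\rho_j(h_j)\,dh_j.$$
\item {\rm (b)} For $j\leq q$, the conditional law of $(\tau_1,\ldots,\tau_j)$ given $(H_1,\ldots,H_q)$ is a function of $(H_1,\ldots,H_j)$, which depends neither on $q$ nor on $h$.
\end{description}
\end{lemma}

\proof By (C), there is a $\sigma$-finite measure $\sigma_k$ such that $Q_{k,h}=\sigma_k(\cdot\mid H_k>h)$ for all $h$. Thus
$$P(F;H_{k+1}\leq h<H_k)=W_k(h)\,\sigma_k(F;H_k>h)$$
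for a positive function $W_k$. By Lemma \ref{pos}, $W_k$ is locally absolutely continuous and $W_k'>0$ a.e. Letting $h$ increase to $H_k$, we see that $(\tau_1,\ldots,\tau_k)$ has law $W_k(H_k)\sigma_k$ under $P$, and that
$$P(H_{k+1}\leq h\mid\tau_1,\ldots,\tau_k)=W_k(h)/W_k(H_k),\qquad h<H_k.$$
So, given $(\tau_1,\ldots,\tau_j)$, the subsequent heights form a Markov chain started from $H_j$. Since $Q_{q,h}$ is obtained by conditioning $P$ on an event that concerns only the heights, (b) follows. Multiplying the transition densities gives (a), where $\mu$ is the image of $\sigma_1$ under $H_1$ and $\rho_j=W_{j-1}'/W_j$.\cq

Fix $\dl,h>0$ and $q\geq1$. Under $Q_{q,\dl+h}$, list the $q$ trees in uniformly random order. Let $Y_i$ be the set of heights of the subtrees of the $i$-th tree above level $\dl$. We set
$$x_i=\max Y_i,\qquad Y_i^+=Y_i\cap(h,\infty],\qquad Y_i^-=Y_i\cap(0,h],\qquad n_i=\#Y_i^+.$$
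The $i$-th tree has height $x_i+\dl$.

\begin{lemma}\label{step}
The vector $(n_1,\ldots,n_q)$ charges every element of $\N^q$. Given this vector, the $n=n_1+\cdots+n_q$ elements of $Y_1^+\cup\cdots\cup Y_q^+$ are distributed as the heights under $Q_{n,h}$, and they are dealt uniformly at random among the sets $Y_i^+$. Moreover, $(Y_i^+)_{i\leq q}$ is conditionally independent of $(Y_i^-)_{i\leq q}$.
\end{lemma}

\proof Let $t>0$ and $s=t+\dl$, and realize $Q_{q,\dl+h}$ by conditioning $\Theta$ on $\{Z(t,s+h)=q\}$. This event and the sets $Y_i$ are determined by $\Pi_{t,s}$ and the heights $H_i(s)$. Apply (M) at level $s$ with a threshold $h'<h$, use the product form in Lemma \ref{chain} (a), and let $h'\to0$. We find that, given $Z(s,s+h)=n$, the vector $(H_i(s))_{i\leq n}$ is independent of the pair $(\Pi_{t,s},(H_i(s))_{i>n})$. By (N), the joint law is unchanged when a permutation of $[n]$ is applied to $\Pi_{t,s}$. This proves the conditional statements. The first assertion follows from Lemma \ref{pos} (ii).\cq

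The next lemma is the main step.

\begin{lemma}\label{prop}
The functions $\rho_j$, $j\geq2$, are proportional.
\end{lemma}

\proof We take $q=2$ and proceed in three steps.

\smallskip
\noindent{\it Step 1. Given $(n_1,n_2)=(m,n)$, the law of $Y_1^-$ does not depend on $n$.}

Let $K_{m,n}$ denote this law, and let $B$ be a measurable set. Consider the event that $Y_1^+=\{a_1>\cdots>a_m\}$, that $x_2=x<a_m$, and that $Y_1^-\in B$. By Lemmas \ref{chain} (a) and \ref{step}, its probability is
\begin{equation}\label{series}
\mu(da_1)\prod_{j=2}^m\rho_j(a_j)\,da_j\ \rho_{m+1}(x)\,dx\ \sum_{n\geq1}b_n\,K_{m,n}(B)\,I_n(x).
\end{equation}
Here the $b_n$ are positive constants, $I_1=1$, and
$$I_n(x)=\int_{x>u_1>\cdots>u_{n-1}>h}\ \prod_{i=1}^{n-1}\rho_{m+1+i}(u_i)\,du_i.$$
By Lemma \ref{chain} (b), given its own height, the taller tree is independent of the height of the other one. So the ratio of (\ref{series}) to the same expression with $B$ the whole space does not depend on $x$. It plainly does not depend on the $a_j$ either. Calling it $\kappa$, we have
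$$\sum_{n\geq1}b_n\,(K_{m,n}(B)-\kappa)\,I_n(x)=0\qquad\hbox{for a.e. }x>h.$$
The series $\sum b_nI_n$ is finite a.e.\ and its terms are nondecreasing, so it converges locally uniformly on $[h,\infty)$. Letting $x\downarrow h$, we get $K_{m,1}(B)=\kappa$. We then differentiate, which is justified by Fubini's theorem, and divide by $\rho_{m+2}(x)$. This gives a series of the same form, starting at $n=2$. By induction, $K_{m,n}(B)=\kappa$ for all $n$.

We write $K_m^h$ for the common law. By symmetry, the conditional law of $Y_2^-$ is $K_n^h$.

\smallskip
\noindent{\it Step 2. Number the two trees so that $x_1>x_2$. Given $x_1$ and the event $\{n_2=1\}$, the set $Y_1^+$ is independent of $x_2$.}

Write $Q=Q_{2,\dl+h}$. For $u\geq h$, let $\f_u$ be generated by $x_1$, $x_2$ and the sets $Y_i\cap(u,\infty]$, and let $n_i(u)=\#(Y_i\cap(u,\infty])$. These $\sigma$-fields increase as $u$ decreases. By (C), $Q(\cdot\mid x_2>u)=Q_{2,\dl+u}$. So Lemma \ref{step} and Step 1, applied with $u$ in place of $h$, show that on $\{x_2>u\}$ the conditional law of $Y_i\cap(0,u]$ given $\f_u$ is $K^u_{n_i(u)}$.

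Let $U$ be a bounded function of $Y_1^+$. Consider, for $h\leq u<x_2$, regular versions of the bounded martingales
$$M_u=Q(U\mid\f_u),\qquad M_u'=Q(n_2=1\mid\f_u).$$
By the preceding paragraph, $M_u$ is a function of $Y_1^+$ alone, and
$$M_u'=\ind_{\{n_2(u)=1\}}\,p(u),\qquad\hbox{where }\ p(u)=\frac{Q(n_2=1,\ x_2>u)}{Q(n_2(u)=1)}.$$
The function $p$ is locally absolutely continuous. Hence $M'$ has finite variation, and it can jump only at the second largest point of $Y_2^+$. By Lemma \ref{step}, this point, when it exists, has a conditional density given $Y_1^+$. It therefore avoids the countably many jump times of $M$. The covariation of $M$ and $M'$ vanishes, and $MM'$ is a martingale. Thus
$$Q(U\ind_{\{n_2=1\}}\mid\f_u)=M_uM_u'\qquad\hbox{on }\{x_2>u\}.$$
Take the conditional expectation given $(x_1,x_2)$ and let $u\uparrow x_2$ along the rationals. Using Lemma \ref{chain} (b) once more, we obtain
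$$Q(U\ind_{\{n_2=1\}}\mid x_1,x_2)=p(x_2)\,Q(U\mid x_1,x_2)=p(x_2)\,Q(U\mid x_1).$$
This proves the claim.

\smallskip
\noindent{\it Step 3. Conclusion.}

Let $m\geq2$ and argue on $\{n_1=m,n_2=1\}$. Write $Y_1^+=\{a_1>\cdots>a_m\}$ and $x=x_2$. By Lemma \ref{step}, the density of $(a_2,\ldots,a_m,x)$ given $a_1$ is proportional to $\prod_{j=2}^{m+1}\rho_j(a_j')$, where $a_2'>\cdots>a'_{m+1}$ is the decreasing rearrangement of these $m$ numbers. By Step 2, this is the product of a function of $(a_2,\ldots,a_m)$ and a function of $x$. The region $x<a_m$ identifies the two factors as $\prod_{j=2}^m\rho_j(a_j)$ and $\rho_{m+1}(x)$. The region $a_m<x<a_{m-1}$ then gives
$$\rho_m(x)\,\rho_{m+1}(a_m)=\rho_m(a_m)\,\rho_{m+1}(x)\quad\hbox{a.e.}$$
So $\rho_{m+1}/\rho_m$ is a.e.\ constant on $(h,a_1)$. Since $h$ is arbitrary and $a_1$ can be arbitrarily large, the proof is complete.\cq

From now on we take $\rho_j=\rho$ for all $j$, and we set $R(x)=\int_1^x\rho(u)\,du$.

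\subsection{The branching mechanism}

\begin{lemma}\label{gibbs}
Fix $\dl,h>0$ and set $y(x)=R(x)-R(h)$. There are positive numbers $f(n)$, $n\geq1$, such that
\begin{equation}\label{phi}
\varphi(x):=\sum_{n\geq1}nf(n)\,y(x)^{n-1}=\frac{\rho(x+\dl)}{\rho(x)}\qquad\hbox{for a.e. }x>h.
\end{equation}
Under $Q_{q,\dl+h}$ and given $(x_1,\ldots,x_q)$, the variables $n_i$ are independent, and $n_i=n$ with probability $nf(n)y(x_i)^{n-1}/\varphi(x_i)$. Finally, for some constant $C$,
\begin{equation}\label{mu}
\mu(\dl+dx)=C\,\varphi(x)\,\mu(dx)\qquad\hbox{on }(h,\infty].
\end{equation}
\end{lemma}

\proof Let $q\geq2$. By Lemmas \ref{step} and \ref{prop}, on the event that the first tree is the tallest, the joint law of the $n_i$ and the $x_i$ is
\begin{equation}\label{joint}
\gamma(n_1,\ldots,n_q)\,\prod_{i=1}^qn_i\,y(x_i)^{n_i-1}\ \mu(dx_1)\prod_{i=2}^q\rho(x_i)\,dx_i,
\end{equation}
where $\gamma$ is positive and symmetric. By Lemma \ref{chain}, given $x_1$ and $n_1$, the variables $x_2,\ldots,x_q$ are independent, with density proportional to $\rho(x+\dl)$ on $(h,x_1)$. Hence there are constants $d(n_1)>0$ such that, a.e.,
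$$\sum_{n_2,\ldots,n_q}\gamma(n_1,\ldots,n_q)\prod_{i=2}^qn_i\,y(x_i)^{n_i-1}=d(n_1)\prod_{i=2}^q\frac{\rho(x_i+\dl)}{\rho(x_i)}.$$
The case $q=2$ gives (\ref{phi}). Identifying the coefficients of the power series, we get $\gamma=d(n_1)\prod_{i\geq2}f(n_i)$. By symmetry, $\gamma$ is proportional to $\prod_{i\geq1}f(n_i)$. This proves the second assertion for $q\geq2$, and the case $q=1$ follows from Lemma \ref{chain} (b). To get (\ref{mu}), sum (\ref{joint}) over the $n_i$ and compare with Lemma \ref{chain} (a).\cq

We now pass to the generator, as in the classical treatment of continuous-state branching processes \cite{Si}.

\begin{proposition}\label{mech}
There are a branching mechanism $\psi$ and a leading measure $\Gamma$ for $\psi$ such that $\rho(x)\,dx=\Theta_\psi(H\in dx)$ and $\mu(dx)=\Gamma(H\in dx)$.
\end{proposition}

\proof On the interval $I=(R(0+),R(\infty))$, define $\Phi_\dl$ by $\Phi_\dl(R(x))=R(x+\dl)$. Integrating (\ref{phi}) gives
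$$\Phi_\dl(R(h)+y)=\Phi_\dl(R(h))+\sum_{n\geq1}f(n)\,y^n,\qquad0\leq y<R(\infty)-R(h).$$
As $h$ is arbitrary, all the derivatives of $\Phi_\dl$ are positive on $I$.

When $\dl\to0$, the convex functions $(\Phi_\dl(y)-y)/\dl$ converge to $R'(x)$ at every point $y=R(x)$ such that $R'(x)$ exists. These points are dense in $I$, so the functions converge locally uniformly to a limit $\chi$. All finite differences of $\chi$ of order at least two are nonnegative. By Bernstein's theorem, $\chi$ is smooth and $\chi^{(n)}\geq0$ for $n\geq2$. Moreover $R'=\chi(R)$, and $\chi>0$ on $I$ because $R$ is strictly increasing. We take $\rho=\chi(R)$.

Suppose that $R(\infty)=\infty$. The function $\chi$ is not affine, since $\Phi_\dl$ is not. As $\chi''$ is nondecreasing, $\chi$ grows at least quadratically, and $R$ explodes in finite time. This is absurd, so $R(\infty)<\infty$. Set
$$v(x)=R(\infty)-R(x),\qquad\psi(u)=\chi(R(\infty)-u)\quad\hbox{for }0<u<v(0+).$$
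Then $v'=-\psi(v)$, the function $\psi$ is positive, and $\psi''$ is completely monotone. Since $\psi$ is convex and $v$ needs an infinite time to reach $0$, we have $\psi(0+)=0$, and $\alpha=\psi'(0+)\in[0,\infty)$. Furthermore,
\begin{equation}\label{phi2}
\varphi(x)=\frac{\psi(v(x+\dl))}{\psi(v(x))}=\exp\Big(-\int_x^{x+\dl}\psi'(v(u))\,du\Big),\qquad\varphi(\infty)=e^{-\alpha\dl}.
\end{equation}
In particular, $\varphi$ does not depend on $h$.

We next show that $v(0+)=\infty$. Under $P$ and given $H_1=x+\dl$, the tree $\tau_1$ has exactly one subtree above level $\dl$ with height greater than $h$ with probability $f(1)/\varphi(x)=\varphi(h)/\varphi(x)$. This probability tends to $0$ as $h\to0$, because the first block of $\Pi_{1,1+\dl}$ is infinite. Hence $\psi(v(h))\to\infty$. Since $\psi''$ is nonincreasing, $\psi$ is bounded on bounded intervals, so $v(0+)=\infty$.

Bernstein's representation of $\psi''$ now shows that $\psi$ has the form (\ref{psi}). Also $\int_{v(h)}^\infty du/\psi(u)=h$. So $\psi$ is a branching mechanism and $\Theta_\psi(H>h)=v(h)$.

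It remains to identify $\mu$. Let $\widetilde\mu(dx)=\mu(dx)/\rho(x)$ on $(0,\infty)$. The constant $C=C_\dl$ in (\ref{mu}) does not depend on $h$, and (\ref{phi2}) gives
$$\widetilde\mu(\dl+dx)=C_\dl\,\widetilde\mu(dx),\qquad\mu(\{\infty\})=C_\dl\,e^{-\alpha\dl}\mu(\{\infty\}).$$
If $\widetilde\mu\neq0$, the first relation forces $C_\dl=e^{\theta\dl}$ and $\widetilde\mu(dx)=c\,e^{\theta x}dx$, for some $\theta\in\R$ and $c>0$. If also $c'=\mu(\{\infty\})>0$, the second relation gives $\theta=\alpha$. If $\widetilde\mu=0$, we take $c=0$ and $\theta=\alpha$. Finally, $0<\mu((1,\infty])<\infty$ by Lemma \ref{chain} (a). So (\ref{lead}) defines the required leading measure.\cq

\subsection{Identification of the measure $\Theta$}

We first check that $\mu$ and $\rho$ determine the laws $Q_{p,h}$. Fix $t,\vep>0$ and set $t_k=t+k\vep$. Let $N_k=Z(t_k,t_{k+1})$, and let $X_k$ be the restriction of $\Pi_{t_k,t_{k+1}}$ to $[N_{k+1}]$. The pair $(N_{k+1},X_k)$ is a function of the $N_k$ tallest subtrees above level $t_k$. The earlier pairs are determined by $\g_{t_k}$ and $N_k$. By (M), these pairs form a Markov chain, whose transition from $N_k=q$ is computed under $Q_{q,\vep}$.

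Under $Q_{q,\vep}$, the law of the number $j$ of trees with height greater than $2\vep$ is given by Lemma \ref{chain} (a). Given $j$, these trees have law $Q_{j,2\vep}$, by Lemma \ref{chain} (a) and (b). Lemma \ref{gibbs}, with $\dl=h=\vep$, gives the law of the block sizes of $X_k$, and $X_k$ is exchangeable. So the transitions of the chain depend only on $\mu$ and $\rho$.

The chain determines the discrete trees $\xi^\vep(\tau_i(t))$, $i\leq N_0$. When $h$ is a multiple of $\vep$, it also determines which of the $\tau_i(t)$ have height greater than $h$. By (C) and section \ref{det}, $Q_{p,h}$ depends only on $\mu$ and $\rho$.

By section \ref{levy}, the measure $\Gamma$ of Proposition \ref{mech} satisfies (A), (N), (M) and (C), with the same $\mu$ and $\rho$ as $\Theta$. Therefore the laws $Q_{p,h}$ associated with $\Theta$ are given by (\ref{nu}) and (\ref{Qlevy}).

It remains to describe the root. Fix $h>0$. By section \ref{det}, $Z(t,h)=Z(0,h)$ for small $t$, and the corresponding subtrees above level $t$ converge as $t\to0$ to those above level $0$. Hence the ranked subtrees above level $0$ satisfy
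\begin{equation}\label{root}
\Theta\big(F(\tau_1,\ldots,\tau_p);Z(0,h)=p\big)=w_p(h)\,\nu_p(F;H(\tau_p)>h)
\end{equation}
for some finite numbers $w_p(h)\geq0$. In particular, their heights are distinct and have no finite atoms, so the functions $w_p$ are continuous.

The argument that gave (\ref{next}), applied to (\ref{root}), yields $w_p'=\rho\,w_{p+1}$. In terms of the variable $v=v(h)\in(0,\infty)$, this reads $dw_p/dv=-w_{p+1}$. So $w_1$ is a completely monotone function of $v$, and there is a measure $m$ on $[0,\infty)$ such that
$$w_p(h)=\int z^{p-1}e^{-zv(h)}\,m(dz),\qquad p\geq1,\ h>0.$$
Comparing (\ref{root}) with (\ref{Gz}) and letting $h\to0$, we conclude that $\Theta=\int m(dz)\,\Gamma_z$. This is case (i), and the proof of Theorem \ref{main} is complete.

\end{document}
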